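# The Spencer condition without homogeneity, and rigidity of isotrivial VMRT-structures

Claude

*Autonomous unpublished manuscript*

**Abstract.** Liu classified the flag varieties satisfying the Spencer condition of Hwang and Li. For varieties with non-injective Gaussian map we remove the homogeneity assumption, find a new infinite family, and prove that the condition is necessary as well as sufficient for torsion-freeness. We also realize every such variety as the VMRT of a projective manifold whose VMRT-structure is not locally symmetric. This determines exactly which flag varieties force an isotrivial VMRT-structure to be torsion-free, locally homogeneous, locally symmetric, or locally flat.

## 1. Introduction

### Setting

Throughout, $Z\subset\mathbb PU$ is a smooth irreducible nondegenerate complex projective variety of dimension $p\ge1$, and $n=\dim U$. Let $\hat Z$ be its affine cone, $T_u$ the tangent space of $\hat Z$ at $u\ne0$, and $\mathfrak g=\mathfrak{aut}(\hat Z)\subset\operatorname{End}U$. Put
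$$\Lambda_Z=\{\omega\in\wedge^2U^*:\ \omega(u,T_u)=0\text{ for all }u\in\hat Z\setminus0\},$$
$$\Xi_Z=\{\sigma\in\operatorname{Hom}(\wedge^2U,U):\ \sigma(u,T_u)\subset T_u\text{ for all }u\in\hat Z\setminus0\}.$$
The space $\Lambda_Z$ is the kernel of the Gaussian map. The Spencer map is
$$\partial:\operatorname{Hom}(U,\mathfrak g)\to\operatorname{Hom}(\wedge^2U,U),\qquad \partial h(u,w)=h(u)w-h(w)u.$$
The *Spencer condition* is $\Xi_Z\subset\operatorname{Im}\partial$.

A $Z$-isotrivial cone structure $\mathcal C\subset\mathbb PTM$ is given locally by a frame $u\mapsto\xi_u$, $u\in U$, carrying $Z$ to each fibre $\mathcal C_x$. Its structure function $\sigma$ is defined by $[\xi_u,\xi_w]=\xi_{\sigma(u,w)}$. The compatible connections are $\nabla_{\xi_u}\xi_w=\xi_{\Gamma(u)w}$, with $\Gamma$ valued in $\operatorname{Hom}(U,\mathfrak g)$. Their torsion is $\partial\Gamma-\sigma$. We call $\mathcal C$

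- *torsion-free* if it locally has a compatible torsion-free connection, that is, if $\sigma$ takes values in $\operatorname{Im}\partial$;
- *locally symmetric* (resp. *locally flat*) if such a connection can be chosen with parallel (resp. zero) curvature;
- *locally homogeneous* if its local infinitesimal automorphisms span the tangent space at a general point.

Locally flat implies locally symmetric, which implies locally homogeneous.

A *family of minimal rational curves* on a projective manifold $X$ is an irreducible component $\mathcal K$ of $\operatorname{RatCurves}(X)$ whose members through a general point form a nonempty projective family. Their tangent directions form the *VMRT-structure*, which we always consider near a general point. A $Z$-isotrivial VMRT-structure has a characteristic conic connection [HM]. We use this notion only through the following result.

**Hwang–Li criterion** ([HL2, Theorem 1.3]; see [L, Theorem 2.1]). *Suppose that $Z$ is linearly normal, that the natural map $\Psi:\operatorname{Hom}(U,\mathfrak g)\to H^0(T_Z(1))$ is surjective, and that the Spencer condition holds. Then every $Z$-isotrivial cone structure with a characteristic conic connection is torsion-free.*

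### Previous results

Consider the following flag varieties.

- **(F1)** The VMRTs of irreducible Hermitian symmetric spaces.
- **(F2)** The subadjoint varieties other than $\mathbb P^1\times v_2(\mathbb P^1)$, namely $v_3(\mathbb P^1)$, $\mathbb P^1\times\mathbb Q^m$ $(m\ge2)$, $Lag(3,6)$, $Gr(3,6)$, $\mathbb S_6$ and $E_7/P_7$.
- **(F3)** The adjoint varieties of types $A_2$, $B_{m\ge3}$, $D_{m\ge4}$, $E_6$, $E_7$, $E_8$, $F_4$, $G_2$, together with $F_4/P_4$ and the symplectic Grassmannian $IG(2,6)$.
- **(F4)** The adjoint varieties of type $A_{m\ge3}$, and $IG(2,2m)$ for $m\ge4$.

The main theorem of Liu [L, Theorem C] says that a flag variety satisfies the Spencer condition exactly when it belongs to (F1), (F2) or (F3). The adjoint case is due to Hwang–Li [HL2], and the subadjoint case was also obtained by Čap–Neusser [CN]. Liu further proves that $\Psi$ is surjective for all flag varieties [L, Proposition 5.1], and that the flag varieties with $\Lambda_Z=0$ are those in (F1), (F3) and (F4) [L, Theorem A].

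This classifies the flag varieties satisfying a *sufficient* condition. It leaves open what happens when the condition fails, and when $Z$ is not homogeneous. The underlying question asks for which $Z$ every $Z$-isotrivial VMRT-structure is locally flat or locally homogeneous ([FH, Question 1.4]; see also [L, Question 1.1]).

### New results

Write $S(1^k,3)$ and $S(1^k,2,2)$ for the rational normal scrolls $S(1,\dots,1,3)$ and $S(1,\dots,1,2,2)$ with $k$ ones.

**Theorem A.** *Let $Z$ be any smooth irreducible nondegenerate variety with $\Lambda_Z\ne0$. The following are equivalent.*

*(a) $Z$ satisfies the Spencer condition.*

*(b) Every $Z$-isotrivial cone structure with a characteristic conic connection is torsion-free.*

*(c) Every $Z$-isotrivial VMRT-structure on a projective manifold is torsion-free.*

*(d) $Z$ belongs to (F2), or $Z=S(1^k,3)$ with $k\ge1$.*

The scrolls in (d) are not homogeneous.

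**Theorem B.** *Let $0\neq\omega\in\Lambda_Z$. There is a smooth projective rational $n$-fold $X_\omega$ with a $Z$-isotrivial VMRT-structure whose Lie algebra of infinitesimal automorphisms at a general point is*
$$\mathfrak h_\omega=\{B\in\mathfrak g:B\cdot\omega=0\}.$$
*This structure is never locally symmetric, and hence never locally flat. It is not locally homogeneous in each of the following cases:*

*(i) $\operatorname{Aut}(\hat Z)$ has no open orbit in $U$;*

*(ii) the secant variety $\operatorname{Sec}Z$ is $\mathbb PU$;*

*(iii) $Z$ is a flag variety and $\omega$ is general.*

Fu and Hwang [FH, §1] noted that no negative answer to their question was known for $Z$ without continuous automorphisms. Case (i) gives many. One is a genus two curve of degree $8$ in $\mathbb P^6$, whose Gaussian map goes from dimension $21$ to dimension $17$.

**Theorem C.** *Let $Z$ be a flag variety, and consider all $Z$-isotrivial VMRT-structures on projective manifolds.*

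1. *They are all torsion-free if and only if $Z$ is in (F1), (F2) or (F3).*
2. *They are all locally homogeneous if and only if they are all locally symmetric, if and only if $Z$ is in (F1) or (F3).*
3. *They are all locally flat if and only if $Z$ is in (F1).*

The positive assertions of Theorem C are due to Mok, Hwang–Li, Čap–Neusser and Liu. What is new is that the three lists are complete. In particular, the two cases left out of [L, Corollary D], $v_4(\mathbb P^1)$ and $\mathbb P^1\times v_3(\mathbb P^1)$, are true exceptions to local symmetry. We do not classify non-homogeneous varieties with $\Lambda_Z=0$.

**A conflict with the literature.** It is asserted in [HL1], and quoted in [L] and [CN], that VMRT-structures of subadjoint type other than the twisted cubic are locally flat. Theorem B contradicts this assertion for uniruled projective manifolds in general; our $X_\omega$ has Picard number four. We do not use the assertion, and we have not located the faulty step in its proof. Remark 5.2 gives a second proof of non-flatness in these cases. Non-flat *local* cone structures of subadjoint type were already exhibited in [CN].

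Our construction combines two known ideas: Hwang's use of Heisenberg and metabelian groups to prescribe linearly degenerate VMRTs [H1, H2], and the contact reduction of Cahen–Schwachhöfer [CS].

## 2. Projective geometry

In this section $0\ne\omega\in\Lambda_Z$. Since $\hat Z$ spans $U$, we have $\omega(u,w)\ne0$ for general $u,w\in\hat Z$.

Let $T^k_u$ be the $k$-th osculating space, so $T^0_u=\mathbb Cu$ and $T^1_u=T_u$. For general $u$ these spaces increase strictly until they reach $U$. For such $u$ put
$$c=\sum_{k\ge3}(k-2)\dim (T^k_u/T^{k-1}_u).$$
Thus $c=1$ exactly when $T^2_u$ is a hyperplane.

**Lemma 2.1.**

1. *For all $u\in\hat Z\setminus0$ we have $\omega(T_u,T_u)=\omega(u,T^2_u)=0$. Hence $c\ge1$, and the tangent variety $\operatorname{Tan}Z$ is not $\mathbb PU$.*
2. *The rank of $\omega$ is at least $4$.*
3. *If $c=1$, then $\Lambda_Z=\mathbb C\omega$.*

*Proof.* (1) Differentiate $\omega(u,u_i)=0$ in a local parametrization of $\hat Z$. This gives $\omega(u_j,u_i)+\omega(u,u_{ij})=0$. The first term is skew in $i,j$ and the second is symmetric, so both vanish. Thus $T^2_u\ne U$ for general $u$. The differential of the natural parametrization of $\bigcup_uT_u$ has image in $T^2_u$, so this parametrization is not dominant.

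(2) If $\omega=l\wedge l'$, then $l/l'$ is constant on $Z$, contradicting nondegeneracy.

(3) Let $\omega'\in\Lambda_Z$. By (1), $\omega'(u,\cdot)=f(u)\omega(u,\cdot)$ for general $u$ and some scalar $f(u)$. Skew-symmetry gives $f(u)=f(w)$ for general $u,w$. So $f$ is constant and $\omega'=f\omega$. ∎

The next proof begins as in [L, Proposition 4.5 and Lemma 4.8].

**Lemma 2.2.** *Let $h\in\operatorname{Hom}(U,\mathfrak g)$ and suppose that $\tau=\partial h\in\Lambda_Z\otimes U$. There is a holomorphic function $e$ on $\hat Z\setminus0$ with the following properties for general $u$.*

1. *$h(u)$ preserves each $T^k_u$ and acts on $T^k_u/T^{k-1}_u$ by $(k-2)e(u)$.*
2. *$h(u)w\equiv\tau(u,w)\pmod{T_u}$ for all $w\in U$.*
3. *$\operatorname{tr}\tau(u,\cdot)=c\,e(u)$ and $\operatorname{tr}h(u)=(c-p-2)e(u)$.*

*Here "general" does not depend on $h$.*

*Proof.* Part (2) holds for every $u$, since $h(w)u\in T_u$. In particular $h(u)$ preserves $T_u$. The Gauss map of $Z$ is finite [Z, Chapter I], so $\exp(th(u))$ fixes $[u]$. It therefore preserves all $T^k_u$.

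Write $h(u)u=-2e(u)u$. Differentiate along $w\in T_u$ and use $h(w)u=h(u)w$ to get
$$h(u)w=-e(u)w-de_u(w)\,u.\tag{2.1}$$
So $h(u)$ acts on $T_{[u]}Z=\operatorname{Hom}(\mathbb Cu,T_u/\mathbb Cu)$ by $e(u)$. The fundamental form
$$\mathbb Cu\otimes\operatorname{Sym}^kT_{[u]}Z\to T^k_u/T^{k-1}_u$$
is surjective and equivariant. This proves (1).

For (3), add the eigenvalues. Since $\tau(u,\cdot)$ kills $T_u$, its trace is that of $h(u)$ on $U/T_u$. ∎

**Lemma 2.3.** *The map $\partial$ is injective.*

*Proof.* Suppose $\partial h=0$. Lemma 2.2(3) gives $e=0$. Then $h(u)T_u=0$ by (2.1), and $h(u)U\subset T_u$. So $h(u)^2=0$ for $u\in\hat Z$.

Take general $u,w\in\hat Z$ and put $m=h(u)w=h(w)u$. Exponentiating $h(u)$ and $h(w)$ shows that $w+tm$ and $u+tm$ lie in $\hat Z$ for all $t$. If $m\ne0$, then $m\in\hat Z$ and $u,w\in T_m$. Lemma 2.1 then gives $\omega(u,w)=0$, which is false. So $m=0$, and $h=0$. ∎

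We use two published theorems.

- **Fulton–Hansen** [FuH]. If $\operatorname{Tan}Z\ne\operatorname{Sec}Z$, then $\dim\operatorname{Sec}Z=2p+1$.
- **Pirio–Russo** [PR, §5]. Let $Z^p\subset\mathbb P^{2p+1}$ be smooth, irreducible and nondegenerate, and suppose that three general points of $Z$ lie on a twisted cubic in $Z$. Then $Z$ is a smooth rational normal scroll, a Segre product $\mathbb P^1\times\mathbb Q^{p-1}$, or one of $Lag(3,6)$, $Gr(3,6)$, $\mathbb S_6$, $E_7/P_7$.

**Proposition 2.4.** *Suppose $\omega\otimes U\subset\operatorname{Im}\partial$. Then $\operatorname{Sec}Z=\mathbb PU$. Moreover $Z$ belongs to (F2), or is $S(1^k,3)$ with $k\geq1$, or is $S(1^k,2,2)$ with $k\ge0$.*

*Proof.* Fix a general $u\in\hat Z$. For any $v\in U$ with $\omega(u,v)=1$, choose $h$ with $\partial h=\omega\otimes v$. Lemma 2.2 gives $c\,e(u)=1$, so $h(u)$ is invertible on $U/T^2_u$. On $U/T_u$ it is the rank one map $w\mapsto\omega(u,w)v$. Hence $T^2_u$ is a hyperplane, $c=1$ and $e(u)=1$.

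Consequently $h(u)$ is diagonalizable, with nonzero eigenspaces $U_0,\dots,U_3$ for the eigenvalues $-2,-1,0,1$. Here
$$U_0=\mathbb Cu,\qquad U_3=\mathbb Cu',\qquad u'\in v+T_u.$$
A general $w\in\hat Z$ has four nonzero components $w_j\in U_j$. The closure of the orbit of $[w]$ under $\exp(\mathbb Ch(u))$ is the twisted cubic
$$t\mapsto[w_0+tw_1+t^2w_2+t^3w_3].$$
It lies in $Z$ and passes through $[u]$, $[w]$ and $[u']$. In particular $u'\in\hat Z$.

Varying $v$, we see that $\hat Z\to U/T_u$ is dominant. Thus $T_u+T_w=U$ for general $w$, and $\operatorname{Sec}Z=\mathbb PU$ by Terracini's lemma. Lemma 2.1 and Fulton–Hansen give $n=2p+2$.

The points $[u']$ project onto a dense subset of $\mathbb P(U/T_u)=\mathbb P^p$, so they are Zariski dense in $Z$. The constructible set of triples lying on a twisted cubic in $Z$ is therefore dense in $Z^3$. Now apply Pirio–Russo. A $p$-dimensional scroll in $\mathbb P^{2p+1}$ has degree $p+2$, which leaves only the stated types and the twisted cubic. ∎

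## 3. The two families of scrolls

The scrolls $S(1^k,3)$ and $S(1^k,2,2)$ project linearly onto the Legendrian varieties $v_3(\mathbb P^1)$ and $S(2,2)=\mathbb P^1\times v_2(\mathbb P^1)$. Pulling back the symplectic form shows that $\Lambda_Z\ne0$ for both.

For a scroll $\pi:Z\to\mathbb P^1$ with $\pi_*\mathcal O_Z(1)=\mathcal E$, recall that $\mathfrak g=\mathfrak{sl}_2\ltimes H^0(\operatorname{End}\mathcal E)$.

**Proposition 3.1.** *The scroll $Z=S(1^k,3)$, $k\ge1$, satisfies all hypotheses of the Hwang–Li criterion.*

*Proof.* Scrolls are linearly normal. Here $\mathcal E=\mathcal O(1)^k\oplus\mathcal O(3)$, so
$$n=2k+4,\qquad \dim\mathfrak g=k^2+3k+4.$$
The parametrization $(1,t,t^2,t^3,y_i,ty_i)$ shows that $c=1$. Hence $\dim\Lambda_Z=1$.

We use the filtration of [FH, Definition 3.1]. An element $\sigma\in\Xi_Z$ induces endomorphisms $\sigma(u,\cdot)$ of $T_u/\mathbb Cu$, hence a section of $(\operatorname{End}T_Z)(1)$. If this section vanishes, $\sigma$ induces a section of $\Omega_Z(1)$. If that vanishes too, then $\sigma\in\Lambda_Z\otimes U$. Therefore
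$$\dim\Xi_Z\le n+h^0(\Omega_Z(1))+h^0((\operatorname{End}T_Z)(1)).$$

Put $\mathcal A=\pi_*T_\pi(1)$. The relative Euler sequence gives
$$\mathcal A\oplus\mathcal E=\operatorname{Sym}^2\mathcal E\otimes\mathcal E^*,\qquad \pi_*\Omega_\pi(1)=0,\qquad \pi_*(\operatorname{End}T_\pi)(1)=\wedge^2\mathcal E\otimes\mathcal E^*.$$
From $0\to T_\pi\to T_Z\to\pi^*\mathcal O(2)\to0$ we obtain
$$\begin{aligned}
h^0(\Omega_Z(1))&=h^0(\mathcal E(-2))=2,\\
h^0((\operatorname{End}T_Z)(1))&\le h^0(\mathcal A(-2))+h^0(\wedge^2\mathcal E\otimes\mathcal E^*)+h^0(\mathcal E),\\
h^0(T_Z(1))&\le h^0(\mathcal A)+h^0(\mathcal E(2))=h^0(\mathcal A)+2n-2.
\end{aligned}$$

The summands of $\mathcal A$ of degree at least $2$ are $\mathcal O(5)^k\oplus\mathcal O(3)^{k^2}$. So $h^0(\mathcal A(-2))=4k+2k^2=kn$. Also
$$\mathcal A\oplus\mathcal E\oplus(\wedge^2\mathcal E\otimes\mathcal E^*)=\mathcal E\otimes\mathcal E\otimes\mathcal E^*.$$
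All summands of this bundle have degree at least $-1$, so its $h^0$ equals its Euler characteristic $(k+1)^2n$. Adding up,
$$\dim\Xi_Z+h^0(T_Z(1))\le n+2+kn+(k+1)^2n+2n-2=n\dim\mathfrak g.$$

If $h\in\ker\Psi$, then $h(u)$ fixes $[u]$ and so preserves $T_u$. Thus $\partial(\ker\Psi)\subset\Xi_Z$. By Lemma 2.3,
$$\dim\Xi_Z\ge\dim\ker\Psi\ge n\dim\mathfrak g-h^0(T_Z(1))\ge\dim\Xi_Z.$$
Equality holds throughout. So $\Psi$ is surjective and $\Xi_Z=\partial(\ker\Psi)$. ∎

**Proposition 3.2.** *For $Z=S(1^k,2,2)$, $k\ge0$, the Spencer condition fails. Moreover, some $Z$-isotrivial VMRT-structure is not torsion-free.*

*Proof.* Put $K=\operatorname{Hom}(\mathbb C^2,\mathbb C^k)$ and
$$U=\mathfrak{sl}_2\oplus\mathfrak{sl}_2\oplus K\ \subset\ V=\operatorname{Hom}(\mathbb C^2,\mathbb C^{k+4}).$$
Then $\hat Z$ is the set of elements of $U$ of rank at most one. Let $\sigma$ be the Lie bracket on $U$, with $K$ central.

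*We have $\sigma\in\Xi_Z$.* A point of $\hat Z$ has the form $u=(\alpha\nu,\beta\nu,\gamma)$, where $\nu\ne0$ is nilpotent and $\gamma(\ker\nu)=0$. The first two components of any $w\in T_u$ lie in the Borel subalgebra containing $\nu$. So $\sigma(u,w)\in\mathbb C\nu\oplus\mathbb C\nu\oplus0\subset T_u$.

*We have $\sigma\notin\operatorname{Im}\partial$.* The algebra $\mathfrak g$ preserves $K$ and acts on $U/K=\mathbb C^2\otimes\mathfrak{sl}_2$ through $\mathfrak{gl}_2\oplus\mathfrak{sl}_2$. By restricting and projecting an equation $\partial h=\sigma$, we may assume $k=0$. By averaging, we may assume that $h$ is equivariant for the diagonal $SL_2$. Then $h(a,b)=\operatorname{ad}(\alpha a+\beta b)$, acting diagonally, for some constants $\alpha,\beta$. Now
$$0=\sigma((a,0),(0,b))=(\beta[a,b],\alpha[a,b])$$
forces $h=0$, a contradiction.

*Realization.* View $V$ as the standard affine chart of $Gr(2,k+6)$. The group
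$$M=SL_2\times SL_2\times K=\{(A,B,C)\in V:\det A=\det B=1\}$$
is cut out by two Plücker hyperplanes. The lines of the Grassmannian through $x=(A,B,C)\in M$ are the closures of $x+t(Aa,Bb,\gamma)$ with $(a,b,\gamma)\in V$ of rank one. Such a line lies in $\overline M$ exactly when $\operatorname{tr}a=\operatorname{tr}b=0$. These lines therefore define the left-invariant $Z$-isotrivial structure on $M$, whose structure function is $\sigma$.

Each of these lines lies in a linear space $\overline{x+\mathbb C^{k+4}\otimes l}$ in the Grassmannian, with $l\in(\mathbb C^2)^*$. The two equations restrict to independent linear forms on that space. So $\overline M$ is smooth along the whole line.

Take a projective resolution $X\to\overline M$ that is an isomorphism over the smooth locus. The lines lift to $X$ and lie in a component $\mathcal K$ of $\operatorname{RatCurves}(X)$. Members of $\mathcal K$ have Plücker degree one, so those through $x\in M$ are exactly the lines above, parametrized by $Z$. Thus $\mathcal K$ is a family of minimal rational curves, and its VMRT-structure is not torsion-free. ∎

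## 4. The manifolds $X_\omega$

Let $0\ne\omega\in\Lambda_Z$. Define vector fields on $U$ by
$$\xi_u(x)=u-\omega(x,u)x.$$
They form a frame, since $u\mapsto\xi_u(x)$ is unipotent. Let $\mathcal C^\omega$ be the resulting $Z$-isotrivial cone structure on $U$. Differentiating, and using $\xi_x(x)=x$, gives the structure function
$$\sigma_x(u,w)=-2\omega(u,w)x+\omega(x,u)w-\omega(x,w)u.\tag{4.1}$$
The last two terms are $\partial$ of the map $u\mapsto\omega(x,u)\operatorname{id}$. Hence
$$\mathcal C^\omega\text{ is torsion-free on some nonempty open set}\iff\omega\otimes U\subset\operatorname{Im}\partial.\tag{4.2}$$

**Proposition 4.1.** *There is a smooth projective rational variety $X_\omega$ with a VMRT-structure that is locally isomorphic to $\mathcal C^\omega$ at general points.*

*Proof.* **The variety.** Let $\mathbb C^*$ act on $N=U\times\mathbb C$ by $t(y,s)=(ty,t^2s)$. The quotient $L$ of $\{y\ne0\}$ is the total space of $\mathcal O_{\mathbb PU}(2)$. Let $W\supset L$ be its completion to a $\mathbb P^1$-bundle over $\mathbb PU$. Embed $Z$ in the zero section.

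At $[z,0]\in Z$, the tangent space of $W$ is $(U\oplus\mathbb C)/\mathbb C(z,0)$. It contains the hyperplane
$$P_z=\{(w,2\omega(w,z)):w\in U\}/\mathbb C(z,0).$$
This hyperplane is independent of the scaling of $z$. It contains $T_{[z]}Z$ because $\omega\in\Lambda_Z$.

Blow up $Z$, which has codimension $n-p$. The exceptional divisor contains the smooth hypersurface $D=\mathbb P(P/T_Z)$. Blow up $D$, which has codimension two, and call the result $X_\omega$.

**The curves.** Consider the map
$$\hat Z\times\hat Z\to N,\qquad(a,b)\mapsto(a+b,\,2\omega(a,b)).$$
For $\dot a\in T_a$ and $\dot b\in T_b$ we have
$$\omega(\dot a,b)+\omega(a,\dot b)=\omega(a-b,\dot a+\dot b).$$
So the differential is not surjective, and the map is not dominant. Remove from $N$ the closure of its image, the set $(\bigcup_zT_z)\times\mathbb C$, and $\{s=0\}$. By Lemma 2.1 a nonempty invariant Zariski open set remains. Let $W^\circ\subset L$ be its quotient. It is also an open subset of $X_\omega$.

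For $[y,s]\in W^\circ$ and $[z]\in Z$, define the curve
$$[t_0:t_1]\mapsto[\,t_0y+t_1z,\ t_0^2s+2t_0t_1\omega(y,z)\,].\tag{4.3}$$
It is a section of $L$ over a line, so its anticanonical degree in $W$ is $n+2$.

It meets $Z$ only at $t_0=0$. Indeed, an intersection at $[1:t]$ would give $(y,s)=(a+b,2\omega(a,b))$ with $a=y+tz$ and $b=-tz$ in $\hat Z$. At $t_0=0$ its tangent vector is $(y,2\omega(y,z))$. This vector lies in $P_z$, and it is not tangent to $Z$ because $y\notin T_z$.

On the total space of the family (4.3), the inverse image of $Z$ is therefore the reduced divisor $t_0=0$. So the family lifts to the first blow-up. The inverse image of $D$ is the same reduced divisor, so the family lifts to $X_\omega$. The lifted curves $C$ satisfy
$$-K_{X_\omega}\cdot C=(n+2)-(n-p-1)-1=p+2.$$

**Minimality.** Let $\mathcal K$ be a component of $\operatorname{RatCurves}(X_\omega)$ containing this family. It is a covering family, so its general member is free and $\dim\mathcal K=(p+2)+n-3$ [K, Chapter II]. Its universal family $\mathcal U$ is irreducible of dimension $n+p$.

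Our curves, marked at $[1:0]$, define a morphism $W^\circ\times Z\to\mathcal U|_{W^\circ}$ over $W^\circ$. It is injective, hence dominant by dimension. It is proper because $Z$ is projective. So it is surjective. The members of $\mathcal K$ through a point of $W^\circ$ are therefore exactly the curves (4.3), and $\mathcal K$ is a family of minimal rational curves.

**The VMRT.** Use the étale chart $x\mapsto[x,1]$. The tangent vector of (4.3) at $[x,1]$ is $(z,2\omega(x,z))$ modulo $(x,2)$. This equals $(\xi_z(x),0)$ modulo $(x,2)$. ∎

**Proof of Theorem A.** Condition (d) implies (a) and (b). This follows from the Hwang–Li criterion, together with [L, Theorem C and Proposition 5.1] for (F2) and Proposition 3.1 for the scrolls. Condition (b) implies (c) by [HM].

Now fix $0\ne\omega\in\Lambda_Z$. Condition (a) gives $\omega\otimes U\subset\operatorname{Im}\partial$, since $\omega\otimes U\subset\Xi_Z$. Condition (c) gives the same inclusion, by Proposition 4.1 and (4.2). In either case Propositions 2.4 and 3.2 give (d). ∎

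## 5. The symmetries of $\mathcal C^\omega$

**Proposition 5.1.** *The infinitesimal automorphisms of $\mathcal C^\omega$ on any open ball $O\subset U$ are exactly the linear vector fields $x\mapsto Bx$ with $B\in\mathfrak h_\omega$.*

*Proof.* These fields clearly preserve $\mathcal C^\omega$. Conversely, let $v$ be an infinitesimal automorphism. Then $[v,\xi_u]=\xi_{Au}$ for a holomorphic map $A:O\to\mathfrak g$.

Let $\lambda=\omega(x,dx)$. Its components in our frame are
$$\lambda(\xi_u)=\ell(u):=\omega(x,u),\qquad d\lambda(\xi_u,\xi_w)=2\omega(u,w).$$

**Step 1. We have $L_v\,d\lambda=\kappa\,d\lambda$ for a constant $\kappa$.**

On the frame components $\Phi$ of a tensor field, $L_v$ acts by $\delta\Phi=v(\Phi)+A\cdot\Phi$. In particular $\delta\omega=A\cdot\omega$ takes values in $\Lambda_Z$.

Suppose $c=1$. Lemma 2.1(3) gives $L_v\,d\lambda=\kappa\,d\lambda$ for a function $\kappa$. Then $d\kappa\wedge d\lambda=0$. Since $\omega$ has rank at least $4$, $\kappa$ is constant.

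Suppose $c\ge2$. The Jacobi identity for $v,\xi_u,\xi_w$ reads
$$(\xi_uA)w-(\xi_wA)u=(\delta\sigma)(u,w).$$
At each point of $O$, put $h(u)=\xi_uA-(\delta\ell)(u)\operatorname{id}$. By (4.1),
$$\tau:=\partial h=-2\big((A\cdot\omega)\otimes x+\omega\otimes\delta x\big)\in\Lambda_Z\otimes U.$$
Since $\delta\ell=(A\cdot\omega)(x,\cdot)+\omega(\delta x,\cdot)$, we have $\operatorname{tr}\tau(u,\cdot)=2(\delta\ell)(u)$. Lemma 2.2(3) now gives
$$\xi_u(\operatorname{tr}A)-n(\delta\ell)(u)=\frac{2(c-p-2)}{c}(\delta\ell)(u).$$
This holds for general $u\in\hat Z$, and hence by linearity for all $u\in U$. That is,
$$d(\operatorname{tr}A)=\Big(n+2-\frac{2(p+2)}c\Big)L_v\lambda.$$
The coefficient is at least $n-p>0$. So $L_v\lambda$ is closed, and the claim holds with $\kappa=0$.

**Step 2. Lifting to $N$.**

On $N=U\times\mathbb C$ consider the vector fields
$$\eta_u=\partial_u+2\omega(y,u)\partial_s,\qquad E=y\,\partial_y+2s\,\partial_s.$$
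They satisfy $[\eta_u,\eta_w]=4\omega(u,w)\partial_s$ and $[\partial_s,\eta_u]=0$.

Near $O\times\{1\}$ use coordinates $(x,r)$ with $(y,s)=(e^rx,e^{2r})$. Then
$$E=\partial_r,\qquad\eta_u=e^{-r}\big(\xi_u+\lambda(\xi_u)\partial_r\big).$$
So the $\eta_u$ frame the kernel of $\alpha=dr-\lambda$.

By Step 1 we can write $L_v\lambda-\kappa\lambda=df$ on $O$. Put $\tilde v=v+(f+\kappa r)\partial_r$. Then $L_{\tilde v}\alpha=\kappa\alpha$, so $[\tilde v,\eta_u]$ lies in $\ker\alpha$. Computing its $x$-component gives
$$[\tilde v,\eta_u]=-\eta_{Bu},\qquad B=(f+\kappa r)\operatorname{id}-A\in\mathfrak g.$$
Also $[E,\tilde v]=\kappa E$. Apply both identities to the $U$-valued function $y$, and put $F=\tilde v(y)$. We obtain
$$\eta_uF=Bu,\qquad EF-F=\kappa y.\tag{5.1}$$

**Step 3. The function $F$ extends to an entire function on $N$.**

By (5.1),
$$(\eta_uB)w-(\eta_wB)u=4\omega(u,w)\,\partial_sF.$$
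Since $\partial$ is injective, the components of $\eta_uB$ are constant linear combinations of those of $\partial_sF$.

Let $\mathcal M$ be the $\mathbb C[\partial_s]$-module of functions generated by the components of $F$ and $B$. It is finitely generated, and the $\eta_u$ act on it $\mathbb C[\partial_s]$-linearly. Choose $u,w$ with $\omega(u,w)\ne0$. On the finite-dimensional $\mathbb C(\partial_s)$-vector space $\mathcal M\otimes_{\mathbb C[\partial_s]}\mathbb C(\partial_s)$, the commutator $[\eta_u,\eta_w]$ is a nonzero scalar. A commutator has trace zero, so this vector space is zero. Thus $\mathcal M$ is a finitely generated torsion module, and $\dim_{\mathbb C}\mathcal M<\infty$.

The fields $\eta_u$ and $\partial_s$ frame $TN$, with polynomial dual coframe. So a basis $\phi$ of $\mathcal M$ satisfies $d\phi=\Theta\phi$ for a matrix $\Theta$ of polynomial $1$-forms. Solving this linear equation along rays from a base point extends $\phi$ holomorphically to $N$. In particular $F$ extends.

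**Step 4. Conclusion.**

Expand $F=\sum_jF_j$ at the origin of $N$, with $EF_j=jF_j$. By the identity theorem, (5.1) gives $\sum_j(j-1)F_j=\kappa y$. Hence $\kappa=0$, and $F=F_1$ is a linear function of $y$. So $B$ is constant and $F=By$.

Since $\kappa=0$, we have $0=A\cdot\omega=-2f\omega-B\cdot\omega$. Thus $f$ is constant, and $A$ is a constant element of $\mathfrak h_\omega$. Finally $F=\tilde v(e^rx)=e^r(v+fx)$. So $v(x)=Bx-fx=-Ax$. ∎

**Proof of Theorem B.** Propositions 4.1 and 5.1 give the first assertion. They also show that the structure is locally homogeneous exactly when $\mathfrak h_\omega x=U$ for general $x$. This settles case (i).

In case (ii), write a general $x$ as $a+b$ with $a,b\in\hat Z$ and $\omega(a,b)\ne0$. For $B\in\mathfrak h_\omega$ the form $\omega(B\,\cdot,\cdot)$ is symmetric. Hence
$$\omega(Bx,a-b)=\omega(Ba,a)-\omega(Bb,b)=0.$$
The linear form $\omega(\cdot,a-b)$ is nonzero, so $\mathfrak h_\omega x\ne U$.

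In case (iii), write $\mathfrak g=\mathfrak s\oplus\mathbb C\operatorname{id}$ with $\mathfrak s$ semisimple. Define $\mu_\omega(x)\in\mathfrak s^*$ by $Y\mapsto\omega(x,Yx)$, and let $Q_\omega(x)$ be its square for the Killing form. As a function of $(\omega,x)$, this is invariant under $\mathfrak s$ and under scalars. So $Q_\omega$ is an $\mathfrak h_\omega$-invariant quartic form on $U$. It suffices to find one $\omega$ with $Q_\omega\ne0$, since this condition is open and excludes an open orbit.

Let $a,b$ be highest and lowest weight vectors, of weights $\chi\ne\chi'$. The orbit of $([a],[b])$ is dense in $Z\times Z$, and $\Lambda_Z$ is a nonzero $\mathfrak s$-module. So some $\omega\in\Lambda_Z$ has $\omega(a,b)=1$. Passing to a weight component, we may take $\omega$ of weight $-\chi-\chi'$. We have
$$\mu_\omega(a+b)(Y)=\omega(a,Yb)+\omega(b,Ya).$$
This vanishes on root vectors and equals $\chi'-\chi$ on the Cartan subalgebra. So $Q_\omega(a+b)=|\chi'-\chi|^2\ne0$.

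Finally, let $Z$ and $\omega\neq0$ be arbitrary, and suppose the structure is locally symmetric. It is then torsion-free, so $\operatorname{Sec}Z=\mathbb PU$ by (4.2) and Proposition 2.4. It is also locally homogeneous, contradicting case (ii). ∎

**Remark 5.2 (a second proof of non-flatness for (F2)).** This argument does not use Proposition 5.1. For $Z$ in (F2), $\omega$ is the invariant symplectic form and $c=1$. There is a unique $\Gamma_x$, linear in $x$, with $\partial\Gamma_x=\sigma_x$. It defines the only compatible torsion-free connection. The curvature is polynomial in $x$, and its quadratic part is
$$2\omega(u,w)\Gamma_x(x)-2\omega(x,u)\Gamma_x(w)+2\omega(x,w)\Gamma_x(u)+[\Gamma_x(u),\Gamma_x(w)].$$
Local flatness would make this vanish. Putting $u=x$ would give
$$[\Gamma_x(w),\Gamma_x(x)]=4\omega(x,w)\Gamma_x(x),$$
so $\Gamma_x(x)$ would be nilpotent for every $x$.

Take $x=a+b$, with $a,b$ highest and lowest weight vectors of weights $\pm\chi$ and $\omega(a,b)=1$. By equivariance $\Gamma_a(a)=\Gamma_b(b)=0$, since $\pm2\chi$ are not roots. Apply Lemma 2.2 to $\Gamma_b-\omega(b,\cdot)\operatorname{id}$. It shows that $\Gamma_b(a)$ acts on $T^k_a/T_a^{k-1}$ by $3-2k$. Likewise $\Gamma_a(b)$ acts on $T^k_b/T_b^{k-1}$ by $2k-3$. Both operators have weight zero, and $a\notin T^2_b$, so each multiplies $a$ by $3$. Thus $\Gamma_x(x)a=6a$, a contradiction.

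## 6. Proof of Theorem C

We use the following known facts.

- **(K1)** For $Z$ in (F1), every $Z$-isotrivial VMRT-structure is locally flat ([M]; see [FH, Example 1.5]).
- **(K2)** For $Z$ in (F3) or (F4), a torsion-free $Z$-isotrivial cone structure is locally symmetric. This is a consequence of the Merkulov–Schwachhöfer classification [MS]; see [HL2, §4].
- **(K3)** For each $Z$ in (F3), some $Z$-isotrivial VMRT-structure is not locally flat. For adjoint varieties not of type $A$, it occurs on the wonderful group compactification ([BF], [HL2, §8]). For the other three varieties see [L, Proposition 6.4].
- **(K4)** For each $Z$ in (F4), some $Z$-isotrivial VMRT-structure is not locally homogeneous. It occurs on a general hyperplane section of $Gr(m+1,2m+2)$ or $\mathbb S_{2m}$ ([HL2, Example 8.8], [L, Example 6.7]). These sections are not quasi-homogeneous [BFM, Theorem 1.2], so [FH, Theorem 1.2] applies.

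Suppose first that $\Lambda_Z\ne0$. By Theorem B(iii), some $Z$-isotrivial VMRT-structure is not locally homogeneous, and hence is neither locally symmetric nor locally flat. By Theorem A, all such structures are torsion-free exactly when $Z$ is in (F2).

Suppose now that $\Lambda_Z=0$. By [L, Theorem A], there are three cases.

- In (F1), all the structures are locally flat by (K1).
- In (F3), they are all torsion-free by [L, Theorem C and Proposition 5.1] and the Hwang–Li criterion. They are locally symmetric by (K2), and not all locally flat by (K3).
- In (F4), the example in (K4) is not locally homogeneous. By (K2) it is not torsion-free.

These cases give all three assertions. ∎
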